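\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\newcommand{\F}{\mathbf{F}}

\title{A short proof of the $11/4$ lower bound\\ for the Erd\H{o}s box problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menezes proved that for every $q=2^m$ there is a $K^{(3)}_{2,2,2}$-free tripartite hypergraph with $q^4$ vertices in each part and $q^{11}$ edges. We give a simpler proof. It rests on one observation, used twice: multiplying the equation $\Tr(wu)=t$ by $u$ and summing over suitable solutions $u$ shows that their sum $c$ satisfies $wc^2=tc$. This replaces the skew lines of the original proof, and both the norm identity and the alternating trilinear form of its later simplification.
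\end{abstract}

\section{Introduction}

A \emph{box} in a tripartite $3$-uniform hypergraph consists of two distinct vertices from each part such that all eight transversal triples are edges. Let $z(n)$ be the maximum number of edges in a box-free such hypergraph with $n$ vertices in each part. Erd\H{o}s~\cite{Erd} proved that $z(n)=O(n^{11/4})$. The best lower bound was $\Omega(n^{8/3})$, due to Katz, Krop and Maggioni~\cite{KKM} (see also~\cite{CPZ}), until Menezes proved the following in September 2026.

\begin{theorem}[Menezes~\cite{M1}]
For each $q=2^m$, there is a box-free tripartite $3$-uniform hypergraph with $q^4$ vertices in each part and $q^{11}$ edges.
\end{theorem}

Choosing $q$ with $q^4\le n<16q^4$ and adding isolated vertices gives $z(n)>(n/16)^{11/4}$. Hence $z(n)=\Theta(n^{11/4})$.

\paragraph{Earlier proofs.}
The proof in~\cite{M1} shows that a power map of $\F_{q^3}$ sends the fibers of its finite difference to pairwise skew lines. The simplest earlier proof we know replaces this by the rectangle lemma in Menezes's November 2026 paper~\cite[Section~2]{M2}. Write $\Tr$ and $\N$ for the trace and norm from $\F_{q^3}$ to $\F_q$, and let $P$ be the polarization of $Q(u)=u^{q^2+q}$. That proof needs the following steps.
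\begin{enumerate}
\item[(a)] Prove the cubic identity $\Tr\bigl((u+v)(Q(u)+Q(v))\bigr)=\N(u+v)$.
\item[(b)] Deduce that the trilinear form $\Tr(cP(a,b))$ is alternating.
\item[(c)] Expand $Q$ at four points $u$, $u+a$, $u+b$, $u+a+b+c$ whose $Q$-values sum to zero, to obtain $\N(c)=\Tr(cP(a,b))$. Conclude that the points are affinely independent unless $c=0$.
\item[(d)] Use nondegeneracy of the trace form to place the four points arising from a box in an affine plane.
\end{enumerate}
It then rules out the case $c=0$ by another application of~(a).

\paragraph{What is new.}
Our proof uses none of (a)--(d). A single lemma, proved by multiplying an equation by $u$ and summing, both forces $c=0$ and gives the final contradiction. No norm, cubic identity, trilinear form or dimension argument is needed.

The contribution is this proof only. The hypergraph is that of~\cite{M1}, written in the coordinates of~\cite{M2}. The outline is also Menezes's: a box yields a parallelogram, its sides are proportional, and the edge equations exclude this. Section~2 is self-contained.

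\section{The proof}

For $q=1$ take a single edge. Let $q\ge2$ be a power of $2$, and let $k=\F_q$ and $K=\F_{q^3}$. Write $v'=v^q$. The map $v\mapsto v'$ is an automorphism of $K$ with fixed field $k$, and $v'''=v$. The trace
\[
\Tr(v)=v+v'+v''
\]
is a $k$-linear map $K\to k$, and $\Tr(v)=3v=v$ for $v\in k$.

\begin{lemma}
Let $w,u_1,\dots,u_n\in K$, with $w\neq0$ and $n$ even. Suppose that $\Tr(wu_i)$ is the same for all $i$, and that $\sum_i u_i'u_i''$ equals $0$ or $w$. Then $\sum_i u_i=0$.
\end{lemma}

\begin{proof}
Put $t=\Tr(wu_i)$, $c=\sum_i u_i$ and $s=\sum_i u_i'u_i''$, so that $s'=\sum_i u_iu_i''$ and $s''=\sum_i u_iu_i'$. Multiply the equation $wu_i+w'u_i'+w''u_i''=t$ by $u_i$ and sum over $i$. Since squaring is additive,
\[
wc^2+w's''+w''s'=tc .
\]
For $s\in\{0,w\}$ we have $w's''+w''s'=0$, so $wc^2=tc$. Thus $wc\in\{0,t\}\subseteq k$, and therefore $wc=\Tr(wc)=nt=0$.
\end{proof}

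\paragraph{The hypergraph.}
The map $u\mapsto u'u''=u^{q(q+1)}$ permutes $K$, because $q(q+1)$ is coprime to $q^3-1$. (The number $q^3-1$ is odd and is congruent to $-2$ modulo $q+1$.) Take three copies of $K\times k$ as the parts. Declare $(x,\alpha),(y,\beta),(z,\gamma)$ to be an edge when
\[
\Tr\bigl((x+y)u\bigr)=\alpha+\beta+\gamma,
\qquad\text{where $u$ is defined by } u'u''=y+z .
\]
Each part has $q^4$ vertices. Each choice of $x,y,z,\alpha,\beta$ determines $\gamma$, so there are $q^{11}$ edges.

\begin{proof}[Proof that there is no box]
Suppose that $(x_h,\alpha_h)$, $(y_i,\beta_i)$, $(z_j,\gamma_j)$, for $h,i,j\in\{0,1\}$, form a box. Then
\begin{equation}\label{eq:box}
\Tr\bigl((x_h+y_i)u_{ij}\bigr)=\alpha_h+\beta_i+\gamma_j,
\qquad\text{where } u_{ij}'u_{ij}''=y_i+z_j .
\end{equation}
If $x_0=x_1$, then \eqref{eq:box} gives $\alpha_0=\alpha_1$ and two vertices coincide. So $x_0\ne x_1$, and likewise $y_0\ne y_1$ and $z_0\ne z_1$.

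Adding \eqref{eq:box} for $h=0$ and $h=1$ gives $\Tr\bigl((x_0+x_1)u_{ij}\bigr)=\alpha_0+\alpha_1$ for all $i,j$. Also
\begin{equation}\label{eq:sum}
\sum_{i,j}u_{ij}'u_{ij}''=\sum_{i,j}(y_i+z_j)=0 .
\end{equation}
The Lemma, with $w=x_0+x_1$, gives $\sum_{i,j}u_{ij}=0$. Hence
\[
u_{ij}=u_{00}+ia+jb
\]
for some $a,b\in K$, which are nonzero because $y_0\ne y_1$ and $z_0\ne z_1$. Equation~\eqref{eq:sum} now reads $a'b''+a''b'=0$, since all other terms occur an even number of times. So $(a/b)'=(a/b)''$, that is, $a/b\in k$.

Adding the four equations \eqref{eq:box} with $h=0$ gives $\Tr\bigl((y_0+y_1)b\bigr)=0$. Multiplying by $a/b\in k$ gives $\Tr\bigl((y_0+y_1)a\bigr)=0$. We therefore have
\[
\Tr\bigl((y_0+y_1)u_{00}\bigr)=\Tr\bigl((y_0+y_1)u_{10}\bigr)
\qquad\text{and}\qquad
u_{00}'u_{00}''+u_{10}'u_{10}''=y_0+y_1 .
\]
The Lemma, now with $w=y_0+y_1$, gives $a=u_{00}+u_{10}=0$, a contradiction.
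\end{proof}

This proves the Theorem.

\section{Remarks}

\begin{enumerate}
\item The substitution $x=W$, $y=Y^{2q}$, $z=Z^{2q}$ gives $u=(Y+Z)^{q^2-q+1}$ and identifies the hypergraph above with the hypergraph $H_q$ of~\cite{M1}.

\item The case $n=2$ of the Lemma says that $\Tr\bigl((u+v)(u'u''+v'v'')\bigr)\ne0$ for $u\ne v$. This also follows from identity~(a). It is the property underlying Kantor's Desarguesian ovoid~\cite{Kan}, whose points $(1,u,u'u'',uu'u'')$ are pairwise non-orthogonal. The gain here is that one direct argument proves the two-point and four-point statements together.
\end{enumerate}

\end{document}
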